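\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{examples*}{Examples}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Kbar}{\bar{K}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}

\title[A short construction of a non-finitely generated group]{A short construction of a surface with discrete, non-finitely generated automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

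\begin{abstract}
We give a short proof of Lesieutre's theorem that, over any field of characteristic \(0\), the automorphism group of a smooth, geometrically simply connected, projective variety can be discrete and not finitely generated. The example is a blow-up of an explicit surface of type \((2,2,2)\), and the automorphisms come from the formula for the sum of the roots of a quadratic equation.
\end{abstract}

\maketitle

\section{Introduction}

Let \(K\) be a field of characteristic \(0\), with algebraic closure \(\Kbar\). The automorphisms of a projective \(K\)-variety \(X\) form a group scheme \(\Aut(X)\), locally of finite type, whose group of components over \(\Kbar\) is denoted \(\pi_0(\Aut(X))\). We call \(\Aut(X)\) \emph{discrete} if its identity component is trivial.

\begin{examples*} \leavevmode
\begin{enumerate}
\item A surface of type \((2,2,2)\) in \(\P^1 \times \P^1 \times \P^1\) has an equation which is quadratic in each variable. Exchanging the two roots gives three involutions, which for a general such surface generate an infinite discrete group (see~\cite{cantatoguiso}).
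\item For every projective K3 surface, \(\Aut(X)\) is discrete and \(\pi_0(\Aut(X))\) is finitely generated~\cite{sterk}.
\end{enumerate}
\end{examples*}

Mazur~\cite{mazur} asked whether \(\pi_0(\Aut(X))\) is always finitely generated, and Lesieutre~\cite[Theorem 1]{lesieutre} gave a six-dimensional counterexample over every \(K\). We prove his theorem in the following form.

\begin{theorem}
\label{main}
There is a smooth projective surface \(X\) over \(\Q\) such that, for every field \(K\) of characteristic \(0\), the surface \(X_K\) is geometrically simply connected, \(\Aut(X_K)\) is discrete, and \(\pi_0(\Aut(X_K))\) is not finitely generated.
\end{theorem}

The first two-dimensional example is due to Dinh and Oguiso~\cite{do}, who work over \(\C\) and blow up the Kummer surface of a product of elliptic curves. Their proof is the closest to the one given here. Later examples include surfaces in odd characteristic~\cite{oguiso}, blow-ups of Enriques surfaces~\cite{keumoguiso}, rational varieties~\cite{doy}, and recently a rational surface~\cite{doyz}. All of these start from Lesieutre's rational surface or from a Kummer surface. The papers~\cite{lesieutre} and~\cite{do} also apply their constructions to twisted forms, a question we do not treat.

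Both of these proofs have two substantial parts. One is to find a surface \(S\) with automorphisms acting on a rational curve \(C \subset S\) as a translation and a dilation, with a common fixed point \(p\). The other is to control all the remaining automorphisms, and in particular to show that those fixing \(p\) preserve \(C\). In~\cite{do}, the first part uses two elliptic fibrations and Kodaira's description of the group law on their singular fibers. The second uses the Picard group of the Kummer surface and the global Torelli theorem, the latter replaced in~\cite{oguiso} by a lifting to the abelian surface.

Here the first part becomes a short calculation and the second disappears. We let a surface of type \((2,2,2)\) acquire a node. The three involutions fix the node and act on the exceptional conic \(C\) by reflections, which can be prescribed by choosing the quadratic terms of the equation. Then, in place of restricting automorphisms to \(C\), we read off one Taylor coefficient at \(p\). This gives a homomorphism on the whole group of automorphisms tangent to the identity at \(p\), whether or not they preserve \(C\).

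Several ideas are borrowed. Detecting infinite generation by conjugating a translation by powers of a dilation, both built from involutions of \(\P^1\), is the idea of~\cite{lesieutre}. The final blow-up and Lemma~\ref{finiteindex} come from~\cite[\S 2]{do}, and the same paper uses an involution fixing \(C\) to diagonalize derivatives. The additivity of leading Taylor coefficients is classical, and a version along an invariant curve is used in~\cite{doyz}. We prove everything needed from these sources. Besides general facts about blow-ups and base change, we use only the following textbook properties of a complex projective K3 surface~\cite{bhpv}: it is simply connected, it has no nonzero vector fields, and its birational self-maps are automorphisms.

The proof is in three steps. We first write down a K3 surface \(S\) and its involutions. We next find a point \(p\) for which the group
\[
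G = \set{\phi \in \Aut(S) : \phi(p) = p \text{ and } d\phi_p = \id}
\]
is not finitely generated. Finally, four blow-ups give a surface \(X\) with \(G\) of finite index in \(\Aut(X)\). The constructions are all defined over \(\Q\), but until the proof of Theorem~\ref{main} we take points and automorphism groups over \(\C\).

\section*{Step 1: A nodal surface and its involutions}

Consider the quadratic form
\[
q(x,y,z) = (x-y+z)(x-2y) + z^2 = x^2 + 2y^2 + z^2 - 3xy + xz - 2yz.
\]
The first expression shows that \(q\) is nondegenerate. Its restrictions to the coordinate axes are nonzero, and its restrictions to the coordinate planes are nondegenerate, with discriminants \(1\), \(-3\) and \(-4\). Let \(W \subset \P^1 \times \P^1 \times \P^1\) be the surface of type \((2,2,2)\) with affine equation
\[
F = q(x,y,z) + x^2y^2z^2 = 0.
\]

\begin{lemma}
\label{k3}
The singular points of \(W\) are four nodes, one of which is the origin \(o\). The blow-up \(S\) of \(W\) at these points is a K3 surface.
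\end{lemma}

\begin{proof}
At a singular point in \(\A^3\), both \(F\) and \(xF_x + yF_y + zF_z = 2q + 6x^2y^2z^2\) vanish, so \(xyz = 0\). Then \(dq = dF = 0\) there, and the point is \(o\). It is a node because \(q\) is nondegenerate.

Put \(x' = 1/x\) and \(y' = 1/y\). In the chart \((x',y,z)\), the plane \(x' = 0\) cuts out the smooth curve \(q(1,0,0) + y^2z^2 = 0\), so \(W\) is smooth along this curve. In the chart \((x',y',z)\), the equation of \(W\) is \(q(y',x',x'y'z) + z^2 = 0\). The only solution with \(x' = y' = 0\) has \(z = 0\), and it is a node because the quadratic part \(q(y',x',0) + z^2\) is nondegenerate. The same arguments apply with the variables permuted, and \((\infty,\infty,\infty)\) is not on \(W\). This proves the first claim.

Since \(W\) is an anticanonical divisor in \(P = (\P^1)^3\), adjunction and the sequence \(0 \to \omega_P \to \cO_P \to \cO_W \to 0\) give \(\omega_W \cong \cO_W\), \(h^0(\cO_W) = 1\) and \(h^1(\cO_W) = 0\). Nodes are rational double points, so these three properties pass to the minimal resolution \(S\).
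\end{proof}

Viewing \(F\) as a quadratic polynomial in each variable in turn, we obtain three birational involutions of \(\A^3\) preserving \(F\). Each changes only the coordinate shown:
\[
\sigma_x : x \mapsto \frac{3y - z}{1 + y^2z^2} - x, \qquad
\sigma_y : y \mapsto \frac{3x + 2z}{2 + x^2z^2} - y, \qquad
\sigma_z : z \mapsto \frac{2y - x}{1 + x^2y^2} - z.
\]
These maps are regular at \(o\) and fix it. They are given by odd functions, so they commute with the involution
\[
\theta(x,y,z) = (-x,-y,-z),
\]
which also preserves \(F\). All four induce birational self-maps of the K3 surface \(S\), hence automorphisms, for which we use the same names.

\section*{Step 2: The action on the exceptional conic}

The exceptional curve \(C \subset S\) over \(o\) is the conic \(q = 0\) in \(\P^2\). It is parametrized by \([x-y+z : z : 2y-x] = [w^2 : w : 1]\), that is, by
\[
[x:y:z] = [\,2w^2 - 2w + 1 : w^2 - w + 1 : w\,].
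\]

\begin{lemma}
\label{action}
The involutions \(\sigma_x\), \(\sigma_y\) and \(\sigma_z\) preserve \(C\), and act on it by
\[
\sigma_x(w) = \frac{1}{w}, \qquad \sigma_y(w) = \frac{1}{2w}, \qquad \sigma_z(w) = 1 - w.
\]
\end{lemma}

\begin{proof}
Each involution acts on \(C\) through its linear part at \(o\). This is a reflection, whose fixed locus in \(\P^2\) is a line and a point, so the action on \(C\) is nontrivial. Since each reflection changes only one coordinate, the three actions preserve, respectively, the functions
\[
\frac{y}{z} = w + \frac{1}{w} - 1, \qquad
\frac{x}{z} = 2w + \frac{1}{w} - 2, \qquad
\frac{x}{y} = 2 - \frac{1}{w^2 - w + 1}.
\]
A rational function of degree \(2\) is preserved by exactly one nontrivial automorphism of \(\P^1\), and for these three functions it is the one stated.
\end{proof}

\begin{remark}
The form \(q\) is found by reading this proof backwards. An involution of a conic is given by projection from a point of the plane. We start with the three involutions in Lemma~\ref{action}, and take their centers of projection as the coordinate points.
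\end{remark}

Let \(p\) be the point \(w = \infty\) of \(C\), and let \(G\) be the group of automorphisms of \(S\) which fix \(p\) and act trivially on \(T_pS\).

\begin{lemma}
\label{nonfg}
The group \(G\) is not finitely generated.
\end{lemma}

\begin{proof}
The linear form \(u = x - y + z\) is nonzero at \(p = [2:1:0]\), so as a function on \(S\) it is a local equation for \(C\) at \(p\). The function \(t = z/u\) is regular at \(p\) and restricts to \(1/w\) on \(C\). Thus \((t,u)\) are local coordinates at \(p\), and \(\theta(t,u) = (t,-u)\).

Set \(\sigma = \sigma_z\) and \(\tau = \sigma_x \circ \sigma_y\). By Lemma~\ref{action}, these act on \(C\) by \(w \mapsto 1 - w\) and \(w \mapsto 2w\), so both fix \(p\). Both commute with \(\theta\), so \(d\sigma_p\) and \(d\tau_p\) are diagonal in the coordinates \((t,u)\), and they commute with each other. The commutators
\[
\gamma_n = \sigma \circ \tau^{-n} \circ \sigma \circ \tau^{n} \qquad (n \geq 1)
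\]
therefore lie in \(G\). On \(C\) we have \(\gamma_n(w) = w + 1 - 2^{-n}\).

Let \(\m\) be the maximal ideal at \(p\). For any \(\phi \in G\) there is a unique quadratic form \(Q_\phi\) with
\[
\phi^\ast t \equiv t + Q_\phi(t,u) \pmod{\m^3}.
\]
Since \(G\) acts trivially on \(\m^2/\m^3\), we have \(Q_{\phi \circ \psi} = Q_\phi + Q_\psi\). Hence \(c(\phi) = Q_\phi(1,0)\) defines a homomorphism \(c : G \to (\C,+)\). To evaluate it on \(\gamma_n\), set \(u = 0\):
\[
(\gamma_n^\ast t)\vert_C = \frac{t}{1 + (1 - 2^{-n})t} = t + (2^{-n} - 1)t^2 + \cdots.
\]
So the abelian group \(c(G)\) contains all the numbers \(2^{-n} - 1\). These generate \(\Z[1/2]\), which is not finitely generated. Subgroups of finitely generated abelian groups are finitely generated, so neither \(c(G)\) nor \(G\) can be finitely generated.
\end{proof}

\section*{Step 3: A blow-up with \(G\) of finite index in \(\Aut(X)\)}

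Let \(S_1\) be the blow-up of \(S\) at \(p\). Let \(X\) be the blow-up of \(S_1\) at three distinct \(\Q\)-points of the exceptional curve \(\P(T_pS)\), and write \(\pi : X \to S\) for the composition.

\begin{lemma}
\label{finiteindex}
The group \(G\) lifts to a subgroup of finite index in \(\Aut(X)\).
\end{lemma}

\begin{proof}
An automorphism \(\psi\) of \(X\) induces a birational self-map \(\phi\) of \(S\), which must be an automorphism. Since \(\pi \circ \psi = \phi \circ \pi\), and the only positive-dimensional fiber of \(\pi\) lies over \(p\), we have \(\phi(p) = p\). So \(\phi\) lifts to \(S_1\), and the same reasoning applied to \(X \to S_1\) shows that the lift permutes the three chosen points. Conversely, any \(\phi\) with these two properties lifts to \(X\). A linear map of a plane with three distinct eigenlines is a scalar, so
\[
H = \set{\phi \in \Aut(S) : \phi(p) = p \text{ and } d\phi_p = \lambda(\phi) \id \text{ for some } \lambda(\phi) \in \C^\times}
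\]
is identified with a subgroup of index at most \(6\) in \(\Aut(X)\).

As \(G\) is the kernel of \(\lambda : H \to \C^\times\), it remains to see that \(\lambda\) has finite image. This is an instance of the finiteness of the canonical representation~\cite[Theorem 14.10]{ueno}, and the standard argument is short in our case. Let \(\omega\) be a nowhere vanishing holomorphic \(2\)-form on \(S\), let \(\phi \in H\), and put \(\mu = \lambda(\phi)^2\). The form \(\phi^\ast\omega\) is a constant multiple of \(\omega\), and evaluating at \(p\) gives \(\phi^\ast \omega = \mu\omega\). Since \(\phi\) preserves \(\int_S \omega \wedge \bar\omega > 0\), we have \(\abs{\mu} = 1\). Since \(\mu\) is an eigenvalue of \(\phi^\ast\) on the lattice \(H^2(S,\Z)\), it is an algebraic integer of degree at most \(b_2(S)\). Now \(S\) and \(p\) are defined over \(\Q\), so field automorphisms of \(\C\) carry \(H\) to itself, and every conjugate of \(\mu\) also has absolute value \(1\). The minimal polynomial of \(\mu\) thus has bounded degree and bounded integer coefficients, which leaves finitely many possibilities for \(\lambda(\phi)\).
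\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The surface \(X\) is smooth, projective and defined over \(\Q\). A subgroup of finite index in a finitely generated group is finitely generated, so Lemmas~\ref{nonfg} and~\ref{finiteindex} show that \(\Aut(X)(\C)\) is not finitely generated.

A vector field on \(X\) gives one on \(S \setminus \set{p}\), which extends to \(S\) and so is zero. The group scheme \(\Aut(X)\) is therefore \'etale over \(\Q\). Its formation commutes with extension of the base field, so \(\Aut(X_K)\) is discrete, and
\[
\pi_0(\Aut(X_K)) = \Aut(X)(\Kbar) \cong \Aut(X)(\bar{\Q}) \cong \Aut(X)(\C)
\]
is not finitely generated.

Lastly, \(X(\C)\) is simply connected, being a blow-up of a K3 surface. The \'etale fundamental group of a proper connected variety is unchanged by an extension of algebraically closed fields~\cite[Exp.~X, Corollaire 1.8]{sga}, so \(X_{\bar{\Q}}\) and \(X_{\Kbar}\) are simply connected too.
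\end{proof}

\begin{remark}
The group \(\Gamma\) of automorphisms of \(X_K\) defined over \(K\) is not finitely generated either. Indeed, the \(\gamma_n\) are defined over \(\Q\), so the proof of Lemma~\ref{nonfg} applies to \(\Gamma \cap G\), which has finite index in \(\Gamma\).
\end{remark}

\end{document}
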